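\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Zeros of partial sums of zeta functions]{Zeros of partial sums of powers of the Riemann zeta function and of Dedekind zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the horizontal distribution of the zeros $\beta+i\gamma$ of the $N$th partial sum of $\zeta^k(s)$ for every real $k>1$, and of the Dedekind zeta function of every number field other than $\mathbb{Q}$. If $\log T$ exceeds a fixed power of $\log N$, then almost all zeros up to height $T$ are simple and lie to the right of the critical line. More precisely, $(\beta-1/2)\log N$ is asymptotically normal with mean $\lambda\log\log N$ and variance a multiple of $\log\log N$. The constant $\lambda$ has a phase transition: for $\zeta^k(s)$ it equals $k-1$ when $k\le2$ and $k^2/4$ when $k\ge2$.
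\end{abstract}

\maketitle

\section{Introduction}
A classical problem, going back to Tur\'an \cite{Turan}, is to locate the zeros $\beta+i\gamma$ of the partial sums
\[f_N(s):=\sum_{n\le N}a(n)n^{-s}\]
of a zeta function $f(s)=\sum_{n\ge1}a(n)n^{-s}$. The extreme zeros have received most of the attention. For the Riemann zeta function $\zeta(s)$, Montgomery \cite{Mont} showed that they reach beyond $1+c\log\log N/\log N$. The number of zeros is also well understood. If $a(1)=1$ and $N'$ is the largest $n\le N$ with $a(n)\neq0$, then (see \cite{Langer})
\begin{equation}\label{eq:count}
\sum_{0<\gamma\le T}1=\frac{T}{2\pi}\log N'+O(N).
\end{equation}
Here and below, zeros are counted with multiplicity.

Less is known about the position of a typical zero. For $\zeta(s)$ and $N\le T$ tending to infinity, Gonek and Ledoan \cite{GL} proved that almost all zeros satisfy $\beta\le1/2+O(\log\log T/\log N)$ and that
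\begin{equation}\label{eq:GL1}
\sum_{0<\gamma\le T,\ \beta>1/2}\left(\beta-\frac12\right)\le(1+o(1))\frac{T}{4\pi}\log\log N.
\end{equation}
They asked whether, for fixed $\sigma<1/2$,
\begin{equation}\label{eq:GL2}
\sum_{0<\gamma\le T,\ \beta>\sigma}(\beta-\sigma)\sim\left(\frac12-\sigma\right)\frac{T}{2\pi}\log N.
\end{equation}
Partial sums of Dedekind zeta functions were taken up by Ledoan, Roy, and Zaharescu \cite{LRZ} and by Roy and Vatwani \cite{RV}. These papers provide zero counts, zero-free half-planes, and upper bounds for zero densities. Dubon \cite{Dubon} recently found a criterion for the zeros of Dirichlet polynomials to concentrate around a vertical line. For $\zeta(s)$, it shows that the proportion of zeros with $|\beta-1/2|\ge\varepsilon$ tends to $0$ if first $T\to\infty$ and then $N\to\infty$. None of these results tells us on which side of the critical line a typical zero lies, or at what distance from it.

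We answer both questions for a class of Euler products
\[f(s)=\exp\Bigg(\sum_p\sum_{j=1}^\infty\frac{b(p^j)}{jp^{js}}\Bigg).\]
We assume that $|b(p^j)|\le D$ for some integer $D$, and that
\begin{equation}\label{eq:pnt}
\sum_{p\le x}|a(p)|^2\log p=\theta x+O\big(xe^{-c\sqrt{\log x}}\big)
\end{equation}
for some $c>0$ and some $\theta>1$. For $\zeta^k(s)$ we have $\theta=k^2$. For the Dedekind zeta function of a number field $K$, the Chebotarev density theorem gives \eqref{eq:pnt} with $\theta$ equal to the number of Galois orbits on ordered pairs of embeddings of $K$. Thus $\theta\ge2$ whenever $K\ne\mathbb{Q}$, and $\theta=[K:\mathbb{Q}]$ if $K$ is Galois. We set
\[\lambda:=\begin{cases}\sqrt\theta-1,&1<\theta\le4,\\ \theta/4,&\theta\ge4.\end{cases}\]

\begin{theorem}\label{thm:clt}
Let $f$ be as above. There is a constant $A$, depending only on $f$, such that if $N\to\infty$ and $\log T\ge(\log N)^A$, then
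\[\frac{2\pi}{T\log N}\,\#\left\{0<\gamma\le T\,:\,\frac{(\beta-1/2)\log N-\lambda\log\log N}{\sqrt{(\theta/2)\log\log N}}\le x\right\}\longrightarrow\frac{1}{\sqrt{2\pi}}\int_{-\infty}^xe^{-u^2/2}\,du\]
for every real $x$. Moreover, all but $o(T\log N)$ of the zeros of $f_N$ with $0<\gamma\le T$ are simple.
\end{theorem}

In particular, almost all zeros lie strictly to the right of the critical line. For a quadratic field their distance from it is asymptotically $(\sqrt2-1)\log\log N/\log N$. We also obtain an asymptotic formula for the sums in \eqref{eq:GL1} and \eqref{eq:GL2}.

\begin{theorem}\label{thm:sum}
Under the assumptions of Theorem~\ref{thm:clt}, we have, uniformly for $\sigma\le1/2$,
\[\sum_{0<\gamma\le T,\ \beta>\sigma}(\beta-\sigma)\sim\frac{T}{2\pi}\left(\left(\frac12-\sigma\right)\log N+\lambda\log\log N\right).\]
\end{theorem}

The mean square argument behind \eqref{eq:GL1} would give $\theta/2$ in place of $\lambda$, so it is never sharp in our class. We stress two limitations. The hypothesis $\theta>1$ excludes $\zeta(s)$ itself, so Theorem~\ref{thm:sum} answers the analogue of the question \eqref{eq:GL2} rather than the question as posed. Also, our method does not allow $N$ to be as large as a power of $T$.

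To see why the zeros move to the right, write $f_N$ as the Euler product over $p\le N$ minus a tail. The logarithm of the product is asymptotically normal. The tail behaves locally like $N^{1/2-s}$ times a constant of modulus $(\log N)^{\lambda+o(1)}$. Where the two terms balance, they create a vertical string of zeros with spacing $2\pi/\log N$, and by \eqref{eq:count} these strings account for almost all zeros. The size of the tail is dictated by a large value of the Euler product at another height. The vertical distance to that value is about $1$ if $\theta\le4$ and about $(\log N)^{\theta/4-1}$ if $\theta>4$, which explains the phase transition.

The exponent $\lambda$ is familiar from moment estimates. Bondarenko, Brevig, Saksman, Seip, and Zhao \cite{BBSSZ} discovered that the low pseudomoments of $\zeta^k(s)$ are unexpectedly large when $k>1$, and Gerspach \cite{Gerspach} found the correct exponents, including the transition at $k=2$ (see also Hamdan \cite{Hamdan}). A lower bound for a moment does not exclude that a sum is usually much smaller, however. Our main task is to bound the tail from below with probability tending to $1$, with an error in the logarithm that is $o(\sqrt{\log\log N})$.

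Several tools are taken from earlier work. We condition on the small primes as in Harper \cite{Harper}, split the Euler product near the origin as in \cite{Gerspach}, and extract lower bounds from large values of Euler products as in Harper, Nikeghbali, and Radziwi{\l\l} \cite{HNR}. We also bound a sum from below by one of its homogeneous parts. This was done for small moments in \cite{BS,BBSSZ}, and here it is done for the logarithm.

The probabilistic estimates are collected in the next section. They are transferred to a finite range of heights in Section~\ref{sec:clt}, where Theorem~\ref{thm:clt} is proved. Theorem~\ref{thm:sum} is deduced in Section~\ref{sec:sum}.

\section{Random Euler products}\label{sec:random}
We write $\alpha:=\sqrt\theta$ and
\[\ell:=\log N,\qquad L:=\log\log N,\qquad\delta:=\frac{\lambda L}{\ell},\qquad\sigma_0:=\frac12+\delta,\qquad y:=\exp(\ell/L^2).\]
Note that $N^\delta=\ell^\lambda$. The letters $c$ and $C$ denote positive constants that depend only on $f$ and may change from line to line, and $N$ is always large. An event holds \emph{with high probability} if its probability tends to $1$ as $N\to\infty$.

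Let $z(p)$ be independent and uniformly distributed on the unit circle, and extend $z$ to a completely multiplicative function. Put
\[F(s):=\sum_{n\le N}\frac{a(n)z(n)}{n^s},\qquad E_{x_1,x_2}(s):=\exp\Bigg(\sum_{x_1<p\le x_2}\sum_{j=1}^\infty\frac{b(p^j)z(p)^j}{jp^{js}}\Bigg),\]
and $E_x:=E_{1,x}$. If $P(n)$ denotes the largest prime factor of $n$, then the tail is
\[R(s):=E_N(s)-F(s)=\sum_{n>N,\ P(n)\le N}\frac{a(n)z(n)}{n^s}.\]
We write $\E_y$ for the conditional expectation given $z(p)$ for $p\le y$.

We first record some routine estimates. The assumption on $b$ gives $|a(n)|\le d_D(n)\le D^{\Omega(n)}$. Hence $\sum_{P(n)\le N}|a(n)|^j/n\le\ell^C$ for $j=2,4$. The Cauchy--Schwarz inequality and Rankin's trick with exponent $1/\log y$ therefore yield
\begin{equation}\label{eq:rankin}
\sum_{\substack{|\log(n/N)|\le h\\P(n)\le N}}\frac{|a(n)|^2}{n}\le h^{1/2}\ell^C,\qquad\sum_{\substack{n>N/y\\P(n)\le y}}\frac{|a(n)|^2}{n}\le e^{-L^2}\ell^C,
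\end{equation}
where $1/N\le h\le1$. Partial summation in \eqref{eq:pnt} gives $\sum_{p\le x}|a(p)|^2/p=\theta\log\log x+O(1)$ and
\begin{equation}\label{eq:partial}
\sum_{x_1<p\le x_2}\frac{|a(p)|^2\log p}{p}g(p)=\theta\int_{x_1}^{x_2}g(x)\frac{dx}{x}+O\Big(e^{-c\sqrt{\log x_1}}\sup_{[x_1,x_2]}\big(|g(x)|+x|g'(x)|\big)\Big).
\end{equation}
Finally, let $q>0$ be fixed, let $1\le x_1\le x_2$ with $x_2\ge e$, and let $I$ be an interval of length at most $2/\log x_2$. Then
\begin{equation}\label{eq:moment}
\E\sup_{v\in I}|E_{x_1,x_2}(1/2+iv)|^{2q}\ll\left(\frac{\log x_2}{\log2x_1}\right)^{\theta q^2}.
\end{equation}
Indeed, Parseval's identity for $E_{x_1,x_2}^q$ shows that the $2q$th moment at a point $\sigma+iv$ is the product of the factors $1+q^2|a(p)|^2p^{-2\sigma}+O(p^{-4\sigma})$. This gives the stated bound at each point with $|\sigma-1/2|\le1/(10\log x_2)$, and we pass to the supremum by subharmonicity.

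\begin{lemma}\label{lem:upper}
Set $\kappa:=\min(1,\alpha-1)$. With high probability,
\[\int_{-\infty}^\infty\frac{|E_y(1/2+iv)|^2}{|\delta+iv|^2}\left(1+|\delta+iv|^{-\kappa}\right)dv\le L^C\ell^{2\lambda+1}.\]
\end{lemma}

\begin{proof}
We treat three ranges and apply Markov's inequality in each. By \eqref{eq:moment}, the integral over $|v|\ge\ell^\theta$ has bounded expectation.

We cut the range $1\le|v|\le\ell^\theta$ into intervals of length $1/\ell$ and take $q=\max(1/2,1/\alpha)<1$. By \eqref{eq:moment} and the subadditivity of $x\mapsto x^q$, the $q$th moment of this part is
\[\ll\ell^{1-q+\theta q^2}\int_1^{\ell^\theta}\frac{dv}{v^{2q}}\ll L\,\ell^{q(2\lambda+1)}.\]

The range $|v|\le1$ contributes $\ll\sum_h\mathcal{I}_h$, where $h$ runs over the $O(L)$ powers of $2$ in $[\delta,1]$ and
\[\mathcal{I}_h:=h^{-2-\kappa}\sup_{|v|\le h}|E_x(1/2+iv)|^2\int_{-h}^h|E_{x,y}(1/2+iv)|^2\,dv,\qquad x:=\min(y,e^{1/h}).\]
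Cutting as before, we find that the last integral has moment of order $1/\alpha$ at most $O((h\ell)^2\ell^{-1/\alpha})$. It is independent of the supremum. Taking $r=(\alpha-1)/\theta<1/\alpha$, we get from H\"older's inequality and \eqref{eq:moment} that
\[\E\,\mathcal{I}_h^r\ll\left(h^{2\alpha-2-\kappa-\theta r}\ell^{2\alpha-1}\right)^r\le\ell^{r(2\alpha-1)}.\]
It remains to sum over $h$ and to observe that $\alpha-1\le\lambda$.
\end{proof}

We next produce a matching large value. Maxima of this kind are studied for $\zeta(s)$ and its random model in \cite{ABH,AOR}. We need general coefficients, long intervals, and a small error at the same time, so we give a proof. It uses the following case of the main theorem of Addario-Berry and Reed \cite{AR}. Attach independent standard normal variables to the edges of the binary tree of depth $J$, and let $W_m$, $0\le m<2^J$, be their sums along the paths from the root to the leaves. Then
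\begin{equation}\label{eq:brw}
\E\max_mW_m=J\sqrt{2\log2}+O(\log J).
\end{equation}

\begin{lemma}\label{lem:lower}
There is a deterministic set $\mathcal{V}\subset[1,\ell^C]$ of at most $\ell^C$ points such that, with high probability,
\[\max_{v\in\mathcal{V}}\frac{|E_y(1/2+iv)|}{v}\ge\ell^{\lambda+1}\exp(-L^{1/4}).\]
\end{lemma}

\begin{proof}
Set $\mu:=\max(1,\alpha/2)$, so that $\alpha\mu-(\mu^2-1)=\lambda+1$. Let $r=\lceil\log_2L\rceil$, and let $J$ be the least multiple of $r$ with $J\log2\ge\mu^2L$. For $0\le m<2^J$, we expand $m$ in base $2^r$ and let $m^*$ be the number with the same digits in base $2^r+1$. Then $m^*\le(2^r+1)^{J/r}\ll2^J$. Suppose that the highest binary place in which $m_1$ and $m_2$ differ is that of $2^{k-1}$. With $i=\lfloor(k-1)/r\rfloor$, we have
\[|m_1^*-m_2^*|\ge(2^r+1)^i-(2^r-1)\sum_{j<i}(2^r+1)^j\ge2^{-r}(2^r+1)^i\ge\frac{2^k}{4L^2}.\]
We let $\mathcal{V}$ consist of the points $v_m:=1+m^*L^5/\ell$. Thus $v_m\le L^C\ell^{\mu^2-1}$.

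Put
\[X(v):=\mre\sum_{p\le y}\frac{a(p)z(p)}{p^{1/2+iv}},\qquad\widetilde X(v):=\mre\sum_{\exp(L^3)<p\le y}\frac{a(p)g_p}{p^{1/2+iv}},\]
where the $g_p$ are independent standard complex normal variables. If $h=|v_{m_1}-v_{m_2}|$, then $h\ell/L^2\ge2^kL/4$. With $L':=L-6\log L$, we get from \eqref{eq:partial} that
\begin{align*}
\E\big(\widetilde X(v_{m_1})-\widetilde X(v_{m_2})\big)^2&=\theta\int_{L^3}^{\ell/L^2}\frac{1-\cos hx}{x}\,dx+o(1)\\
&\ge\theta\log\frac{\ell/L^2}{\max(L^3,1/h)}-O(1)\ge\theta\min(L',k\log2)\ge\frac{\theta L'k}{J}.
\end{align*}
Since $\E(W_{m_1}-W_{m_2})^2=2k$, the Sudakov--Fernique inequality and \eqref{eq:brw} give
\[\E\max_m\widetilde X(v_m)\ge\sqrt{\frac{\theta L'}{2J}}\;\E\max_mW_m=\alpha\mu L+O(\log L).\]

We now replace $g_p$ by $z(p)$, one prime at a time, using Lindeberg's method as in \cite{Chatterjee}. The function $J^{-1}\log\sum_me^{Jx_m}$ is within $\log2$ of $\max_mx_m$, and its third derivative in a direction $(u_m)$ is $O(J^2\max_m|u_m|^3)$. As vectors in the plane, $g_p$ and $z(p)$ have the same moments of orders one and two. The expected maximum therefore changes by $O(1+J^2\sum_{p>\exp(L^3)}p^{-3/2})=O(1)$. By Jensen's inequality, restoring the primes $p\le\exp(L^3)$ does not decrease it. Hence $\Delta:=\max_mX(v_m)-\alpha\mu L$ satisfies $\E\Delta\ge-C\log L$.

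In the other direction, we use that $\E\exp(\mre(wz(p)))\le\exp(|w|^2/4)$. With $\tau=2\mu/\alpha$, this gives
\[\E e^{\tau\Delta}\ll2^J\exp\left(\tau^2\theta L/4-\tau\alpha\mu L\right)\le L^C.\]
Thus $\E\max(\Delta,0)\ll\log L$, and consequently $\E|\Delta|\ll\log L$.

Finally, we have
\[\log|E_y(1/2+iv)|=X(v)+\frac12\mre\sum_{p\le y}\frac{b(p^2)z(p)^2}{p^{1+2iv}}+O(1).\]
The primes $p\le L$ contribute $O(\log L)$ to the sum. By Hoeffding's inequality and a union bound, the others contribute $O(1)$ on all of $\mathcal{V}$ with high probability. The lemma follows from Markov's inequality for $|\Delta|$ and our bound for $v_m$.
\end{proof}

We can now describe the tail.

\begin{theorem}\label{thm:tail}
With high probability,
\begin{align}
\sup_{|\omega|\le\delta/4}|N^\omega R(\sigma_0+\omega)-R(\sigma_0)|&\le\ell^{-c},\label{eq:flat}\\
\big|\log|R(\sigma_0)|\big|&\le L^{1/3}.\label{eq:size}
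\end{align}
\end{theorem}

\begin{proof}[Proof of \eqref{eq:flat}]
For $|\omega|\le\delta/2$, $V\ge2$, and real $x$, the truncated Fourier inversion formula reads
\[\frac{1}{2\pi}\int_{-V}^V\frac{e^{-ivx}}{\delta+\omega-iv}\,dv=e^{-(\delta+\omega)x}\mathbf{1}_{x>0}+O\left(\min\left(1,\frac{1}{V|x|}\right)\right).\]
We apply it with $x=\log(n/N)$ to all $n$ with $y<P(n)\le N$, and obtain
\begin{equation}\label{eq:perron}
\ell^\lambda N^\omega R(\sigma_0+\omega)=\int_{-V}^V\phi_\omega(v)\big(E_{y,N}(1/2+iv)-1\big)\,dv+\mathcal{E}(\omega),
\end{equation}
where
\[\phi_\omega(v):=\frac{N^{iv}E_y(1/2+iv)}{2\pi(\delta+\omega-iv)}.\]
The term $\mathcal{E}(\omega)$ consists of the truncation errors and the terms with $n>N$ and $P(n)\le y$. By orthogonality and \eqref{eq:rankin} with $h=V^{-1/2}$, we have $\E|\mathcal{E}(\omega)|^2\le\ell^C(V^{-1/4}+e^{-L^2})$. We choose $V$ to be a fixed power of $\ell$ so large that this is at most $1$.

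We claim that if $\phi$ is continuous on $[-V,V]$ and depends only on $z(p)$ for $p\le y$, then
\begin{equation}\label{eq:sieve}
\E_y\left|\int_{-V}^V\phi(v)\big(E_{y,N}(1/2+iv)-1\big)\,dv\right|^2\le\frac{L^C}{\ell}\int_{-V}^V|\phi(v)|^2\,dv.
\end{equation}
Set $\widehat\phi(x):=\int_{-V}^V\phi(v)e^{-ivx}dv$. Using orthogonality and splitting off one prime factor, we bound the left-hand side by
\[D^2\sum_m\frac{D^{2\Omega(m)}}{m}\sum_{y<p\le N}\frac{|\widehat\phi(\log p+\log m)|^2}{p},\]
where $m$ has all its prime factors in $(y,N]$. Partition the real line into intervals $I$ of length $1/V$. By the Brun--Titchmarsh inequality, the sum of $1/p$ over $p>y$ with $\log p+\log m\in I$ is $O(1/(V\log y))$. Moreover,
\[\sum_I\sup_I|\widehat\phi|^2\le V\|\widehat\phi\|_2^2+2\|\widehat\phi\|_2\|\widehat\phi{}'\|_2\ll V\|\phi\|_2^2.\]
Since $\sum_mD^{2\Omega(m)}/m\le L^C$ by Mertens' theorem, \eqref{eq:sieve} follows.

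Taking $\phi=\phi_0$ and using Lemma~\ref{lem:upper} and \eqref{eq:perron}, we note for later use that
\begin{equation}\label{eq:variance}
\E_y|R(\sigma_0)|^2\le L^C
\end{equation}
with high probability. For $|\omega|=\delta/2$, we take instead $\phi=\phi_\omega-\phi_0$ and observe that
\[\left|\frac{1}{\delta+\omega-iv}-\frac{1}{\delta-iv}\right|\le\frac{\delta}{|\delta+iv|^2}\le\frac{\delta^{\kappa/2}}{|\delta+iv|^{1+\kappa/2}}.\]
By Lemma~\ref{lem:upper} and Markov's inequality, the mean square of $N^\omega R(\sigma_0+\omega)-R(\sigma_0)$ on this circle is at most $L^C(\delta^\kappa+\ell^{-2\lambda})$ with high probability. Cauchy's formula now gives \eqref{eq:flat}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:size}]
Let $\psi(w)$ be the value of $R(\sigma_0)$ obtained when $z(p)$ is replaced by $wz(p)$ for every $p>y$. This function is analytic on the closed unit disc, and $\psi(w)$ has the same conditional distribution as $R(\sigma_0)$ whenever $|w|=1$. Its linear coefficient is
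\[\psi'(0)=\sum_{y<p\le N}\frac{a(p)z(p)}{p^{\sigma_0}}Q(N/p),\qquad Q(x):=\sum_{n>x,\ P(n)\le y}\frac{a(n)z(n)}{n^{\sigma_0}}.\]
We begin by bounding $\Sigma:=(\E_y|\psi'(0)|^2)^{1/2}$ from below. For $v\in\mathcal{V}$, set
\[U(v):=\sum_{y<p\le N}\frac{|a(p)|^2\log p}{p}\left(\frac Np\right)^{\delta-iv}Q(N/p).\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:test}
|U(v)|\le N^\delta\,\Sigma\,\Bigg(\sum_{p\le N}\frac{|a(p)|^2\log^2p}{p}\Bigg)^{1/2}\ll\ell^{\lambda+1}\Sigma.
\end{equation}
The coefficient of $a(n)z(n)n^{-\sigma_0}$ in $U(v)$ is a sum over $\max(y,N/n)<p\le N$. If $n\le N/y$, then by \eqref{eq:partial} it equals
\[\theta\,\frac{n^{\delta-iv}-1}{\delta-iv}+O\big(\ell^Ce^{-c\sqrt{\log y}}\big).\]
If $n>N/y$, then both the coefficient and this main term are $O(\ell n^\delta)$. By \eqref{eq:rankin}, we conclude that
\[\E\left|U(v)-\theta\,\frac{E_y(1/2+iv)-E_y(\sigma_0)}{\delta-iv}\right|^2\le e^{-L^2/2}.\]
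With high probability, this difference is therefore at most $1$ in modulus on all of $\mathcal{V}$. Also $|E_y(\sigma_0)|\le\ell$ with high probability, because $\E|\log E_y(\sigma_0)|^2\ll L$. Lemma~\ref{lem:lower} and \eqref{eq:test} now show that $\Sigma\gg\exp(-L^{1/4})$ with high probability.

Given $z(p)$ for $p\le y$, the variable $\mre\psi'(0)/\Sigma$ has characteristic function $\prod_pJ_0(c_px)$, where $\sum_pc_p^2=1$. The Bessel function satisfies $|J_0(x)|\le(1+cx^2)^{-1/4}$, so the product satisfies the same bound. By Esseen's concentration inequality, $|\psi'(0)|\le\Sigma/L$ has conditional probability $O(L^{-1/2})$. Combining this with \eqref{eq:variance}, we find that with high probability
\begin{equation}\label{eq:two}
|\psi'(0)|\ge\exp(-2L^{1/4})\qquad\text{and}\qquad\int_{\mathbb{T}}|\psi|^2\,dm\le L^C,
\end{equation}
where $m$ is normalized arc length on the unit circle $\mathbb{T}$.

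Suppose that \eqref{eq:two} holds. Then $\int_{\mathbb{T}}\log^+|\psi|\,dm\ll\log L$, and there is a point $w_0$ with $|w_0|=1/2$ and $|\psi(w_0)|\ge|\psi'(0)|/2$. The Poisson kernel at $w_0$ lies between $1/3$ and $3$, so subharmonicity yields
\[\log|\psi(w_0)|\le3\int_{\mathbb{T}}\log^+|\psi|\,dm-\frac13\int_{\mathbb{T}}\log^+\frac{1}{|\psi|}\,dm.\]
Hence $\int_{\mathbb{T}}\big|\log|\psi|\big|\,dm\ll L^{1/4}$, and $\big|\log|\psi|\big|$ exceeds $L^{1/3}$ only on a set of measure $O(L^{-1/12})$. Since $\psi(w)$ is distributed as $R(\sigma_0)$ for every $w\in\mathbb{T}$, Fubini's theorem gives \eqref{eq:size}.
\end{proof}

\section{Proof of Theorem~\ref{thm:clt}}\label{sec:clt}
We need two more lemmas. The first allows us to pass from $z(n)$ to $n^{-it}$, and its proof is postponed to the end of the section.

\begin{lemma}\label{lem:transfer}
There is a constant $A$ with the following property. Suppose that $\log T\ge\ell^A$, and let $\mathcal{G}$ be any event. Then for every $t$ in a subset of $[0,T]$ of measure at least $(\mathbb{P}(\mathcal{G})-o(1))T$, there is a point $z\in\mathcal{G}$ for which
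\[\sup_{|s-\sigma_0|\le\delta/4}|f_N(s+it)-F(s)|\le\frac1\ell.\]
\end{lemma}

The second gives the local shape of $f_N$. We let $\Phi$ denote the standard normal probability measure.

\begin{lemma}\label{lem:local}
Fix a bounded interval $I$, and suppose that $\log T\ge\ell^A$. For every $t$ in a subset of $[0,T]$ of measure at least $(\Phi(I)-o(1))T$, there are complex numbers $Z$ and $\xi$ with
\[\big|\log|Z|\big|\le L^{3/5},\qquad\frac{\mre\xi}{\sqrt{\theta L/2}}\in I,\qquad|\mim\xi|\le\pi,\]
such that, uniformly for complex $|u|\le L^{2/3}$,
\begin{equation}\label{eq:local}
\frac1Zf_N\left(\sigma_0+it+\frac u\ell\right)=1-e^{\xi-u}+O\left(L^{-1/6}\big(1+|e^{\xi-u}|\big)\right).
\end{equation}
\end{lemma}

\begin{proof}
On the circle $|s-\sigma_0|=\delta/2$ we have
\[\E\left|\frac{E_N'}{E_N}(s)\right|^2\ll\sum_p\frac{\log^2p}{p^{1+\delta}}\ll\delta^{-2}.\]
By Cauchy's formula, $|E_N'/E_N|\le L^{1/6}/\delta$ on the disc $|s-\sigma_0|\le\delta/4$ with high probability. In that case $E_N(\sigma_0+u/\ell)=E_N(\sigma_0)(1+O(L^{-1/6}))$ for $|u|\le L^{2/3}$.

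Set $Z:=E_N(\sigma_0)$, and let $\xi$ be the principal logarithm of $R(\sigma_0)/Z$. Since $F=E_N-R$, Theorem~\ref{thm:tail} shows that $F(\sigma_0+u/\ell)/Z$ equals the right-hand side of \eqref{eq:local} with high probability.

The variable $\log|Z|$ is a sum of independent, centered, uniformly bounded terms, and its variance is
\[\frac12\sum_{p\le N}\frac{|a(p)|^2}{p^{1+2\delta}}+O(1)=\frac{\theta L}{2}+O(\log L).\]
By \eqref{eq:size}, we have $\mre\xi=-\log|Z|+O(L^{1/3})$ with high probability. The central limit theorem now shows that the event $\mathcal{G}$ on which all the required properties hold for $F$ has probability $\Phi(I)+o(1)$. We apply Lemma~\ref{lem:transfer} to this event and note that $1/(\ell|Z|)\ll L^{-1/6}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Fix $I$, and let $t\in[1,T-1]$ be as in Lemma~\ref{lem:local}. Put $H:=\lfloor\sqrt L\rfloor$. For each integer $j$ with $|j|\le H$, the circle $|u-\xi-2\pi ij|=1$ lies in $|u|\le L^{2/3}$. On this circle, $|1-e^{\xi-u}|\gg1$, while the error term in \eqref{eq:local} is $o(1)$. By Rouch\'e's theorem, the left-hand side of \eqref{eq:local} has exactly one zero inside it. We have thus found $2H+1$ distinct simple zeros of $f_N$ with
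\[|\gamma-t|\le\frac{2\pi H+\pi+1}{\ell}\qquad\text{and}\qquad|(\beta-\sigma_0)\ell-\mre\xi|\le1.\]
A given zero arises in this way only for $t$ in an interval of length $(4\pi H+O(1))/\ell$. Integrating over $t$, we get at least
\[(\Phi(I)-o(1))\frac{T\ell}{2\pi}\]
simple zeros with $0<\gamma\le T$ for which $(\beta-\sigma_0)\ell/\sqrt{\theta L/2}$ is within $o(1)$ of $I$.

By \eqref{eq:pnt} we have $N'\sim N$, so \eqref{eq:count} shows that there are $(1+o(1))T\ell/(2\pi)$ zeros altogether. We apply our lower bound to compact intervals exhausting $(-\infty,x)$ and $(x,\infty)$. The two resulting lower bounds for the proportion of zeros add up to $1$, so both are asymptotic equalities, and almost all zeros are simple. Since $(\beta-\sigma_0)\ell=(\beta-1/2)\log N-\lambda\log\log N$, this proves the theorem.
\end{proof}

It remains to prove Lemma~\ref{lem:transfer}. The point is that $F$ is nearly a function of $\ell^{O(1)}$ sums over prime powers, to which the method of moments applies.

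\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Let $\eta:=\ell^{-B}$, where $B$ is a large constant, and set $M:=\lfloor\ell/\eta\rfloor$. Let $\nu$ be the completely additive function with $\nu(p)=\lceil\eta^{-1}\log p\rceil$. Then $\nu(n)\le M$ implies $n\le N$, and $0\le\eta\nu(n)-\log n\le2\eta\ell$ for $n\le N$. We define
\[\widetilde F(s):=\sum_{r=0}^MG_re^{-(s-1/2)\eta r},\qquad G_r:=\sum_{\nu(n)=r}\frac{a(n)z(n)}{\sqrt n}.\]
For $|s-\sigma_0|\le\delta/2$, the coefficient of $a(n)z(n)/\sqrt n$ in $F(s)-\widetilde F(s)$ is $O(\eta\ell)$ if $\log(N/n)\ge2\eta\ell$, and it is $O(1)$ otherwise. By \eqref{eq:rankin}, we may fix $B$ so that $\E|F(s)-\widetilde F(s)|^2\ll\ell^{-4}$. By the mean value theorem for Dirichlet polynomials, the same bound holds for the average over $0\le t\le T$ when $z(n)=n^{-it}$. Cauchy's formula then shows that
\begin{equation}\label{eq:round}
\sup_{|s-\sigma_0|\le\delta/4}|F(s)-\widetilde F(s)|\le\frac{1}{3\ell}
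\end{equation}
holds with high probability, and also for all $t$ outside a set of measure $o(T)$. Furthermore, $\E(\sum_r|G_r|)^2\le(M+1)\ell^C$. We may therefore assume that \eqref{eq:round} and $\sum_r|G_r|\le\ell^{B'}$ hold throughout $\mathcal{G}$, for some constant $B'$.

The numbers $G_0,\ldots,G_M$ are the first Taylor coefficients of $\exp(\sum_{r=1}^MY_rx^r)$, where
\[Y_r:=\sum_{\nu(p^j)=r}\frac{b(p^j)z(p)^j}{jp^{j/2}}.\]
We regard $Y=(Y_r)$ as a vector in $\mathbb{R}^{2M}$ and write $Y(t)$ for its value when $z(n)=n^{-it}$. Since the $\ell^1$ norm of power series is submultiplicative, replacing $Y$ by $Y'$ changes the vector $(G_r)$ by at most $(e^{\|Y-Y'\|_1}-1)\sum_r|G_r|$ in that norm. Let $\mathcal{Y}$ be the set of values of $Y$ on $\mathcal{G}$, put $\varepsilon:=\ell^{-B'-2}$, and define
\[\Psi_0(Y):=\max\left(0,\,1-\varepsilon^{-1}\inf_{Y'\in\mathcal{Y}}\|Y-Y'\|_1\right).\]
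If $t$ satisfies \eqref{eq:round} and $\Psi_0(Y(t))>0$, then $t$ has the required property. As $0\le\Psi_0\le1$ and $\E\Psi_0(Y)\ge\mathbb{P}(\mathcal{G})$, it is enough to show that
\begin{equation}\label{eq:compare}
\frac1T\int_0^T\Psi_0(Y(t))\,dt=\E\Psi_0(Y)+o(1).
\end{equation}

Fix a probability density $k$ on $\mathbb{R}$ with finite first moment and Fourier transform supported in $[-1,1]$. Set $\tau:=M\ell/\varepsilon$, and let $\Psi$ be the convolution of $\Psi_0$ with $\tau k(\tau x)$ in each of the $2M$ variables. Then $\|\Psi-\Psi_0\|_\infty\ll1/\ell$. By Bernstein's inequality, every partial derivative of $\Psi$ of order $j$ is bounded by $\tau^j$. Hence, if $m$ is even and $\Pi$ is the Taylor polynomial of $\Psi$ of degree $m-1$ at the origin, then
\[|\Psi(Y)-\Pi(Y)|\le\frac{(\tau\|Y\|_1)^m}{m!}\le\frac{(2M\tau^2\|Y\|_2^2)^{m/2}}{m!}=:\Pi^*(Y).\]
Each prime occurs at most once in each $Y_r$, and $\sum_r\E|Y_r|^2\ll L$. The inequalities of Khintchine and Minkowski therefore give $\E\|Y\|_2^m\le(CmL)^{m/2}$, so that
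\[\E\Pi^*(Y)\le\left(\frac{CM\tau^2L}{m}\right)^{m/2}.\]
This is $o(1)$ if $m\asymp\ell^{B''}$ for a sufficiently large constant $B''$.

Both $\Pi(Y)$ and $\Pi^*(Y)$ are linear combinations of terms $z(n_1)\overline{z(n_2)}$ with $n_1,n_2\le N^m$, and the moduli of the coefficients sum to at most $N^{Cm}$. Since $|\log(n_1/n_2)|\gg N^{-m}$ for $n_1\ne n_2$, their averages over $[0,T]$ differ from their expectations by at most $N^{Cm}/T$. This is $o(1)$ if we take $A=B''+2$, and \eqref{eq:compare} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:sum}}\label{sec:sum}
We first show that the zeros to the right of $\sigma_0$ make a negligible contribution beyond that line. Fix $\sigma_1$ so large that $|f_N(s)-1|\le1/2$ for all $N$ when $\mre s\ge\sigma_1$. On a horizontal line, $\mre f_N$ is a real exponential sum with at most $N$ terms. It has fewer than $N$ zeros, so $\arg f_N=O(N)$ there. Littlewood's lemma now gives
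\[2\pi\sum_{0<\gamma\le T,\ \beta>\sigma_0}(\beta-\sigma_0)=\int_0^T\log|f_N(\sigma_0+it)|\,dt+O(T).\]
Let $\varepsilon>0$. By Lemma~\ref{lem:local} with $u=0$ and a sufficiently long interval $I$, the integrand is at most $2L^{3/5}$ outside a set of measure $\varepsilon T$. The mean square of $f_N(\sigma_0+it)$ on $[0,T]$ is at most $\ell^C$, so by Jensen's inequality this set contributes at most $\varepsilon T\log(\ell^C/\varepsilon)$. Since $\varepsilon$ is arbitrary,
\[\sum_{0<\gamma\le T,\ \beta>\sigma_0}(\beta-\sigma_0)=o(TL).\]

Now let $\sigma\le1/2$, so that $(\sigma_0-\sigma)\ell\ge\lambda L$. The last estimate and \eqref{eq:count} yield
\[\sum_{0<\gamma\le T,\ \beta>\sigma}(\beta-\sigma)\le(1+o(1))(\sigma_0-\sigma)\frac{T\ell}{2\pi}.\]
By Theorem~\ref{thm:clt}, there are $(1-o(1))T\ell/(2\pi)$ zeros with $\beta\ge\sigma_0-L^{2/3}/\ell$, and these give the matching lower bound. Since $(\sigma_0-\sigma)\ell=(1/2-\sigma)\log N+\lambda\log\log N$, the proof is complete. \qed

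\end{document}
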